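\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}^+}
\newcommand{\Dcris}{\mathbb{D}_{\mathrm{cris}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fM}{\mathfrak{M}}
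\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\vp}{\varphi}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Mazur--Tate conjectures over abelian fields]{The weak main conjecture of Mazur and Tate for Rankin--Selberg convolutions over abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be newforms of different weights, and let $p$ be a good prime in the Fontaine--Laffaille range at which their Galois image is large and no exceptional zero occurs. We attach Theta elements to $f\otimes g$ over abelian fields $K$ and prove that they lie in the Fitting ideal of the dual Bloch--Kato Selmer group over $K$. The slopes of $f$ and $g$ are arbitrary, $K$ may ramify arbitrarily at the good primes other than $p$, and neither a main conjecture nor the non-vanishing of an $L$-value is assumed. This extends theorems of Cauchi and Lei on the cyclotomic $\Zp$-extension. For an Artin twist of a supersingular elliptic curve, we show that the Theta elements generate the Fitting ideals in that extension up to one factor independent of the layer. When the central $L$-value is a unit, they generate these ideals exactly, and the factor $p$ in the theorem of Cauchi and Lei cannot be removed.
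\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Refined main conjectures}
The \emph{weak main conjecture} of Mazur and Tate \cite{MT} predicts that the modular element of an elliptic curve over an abelian field $K$ lies in the Fitting ideal of the dual Selmer group over $K$. Let $K_n$ be the $n$-th layer of the cyclotomic $\Zp$-extension of $\QQ$. Kurihara \cite{Kur} proposed that over $K_n$ the modular elements generate this ideal. Kim and Kurihara \cite{KK} proved the weak conjecture over $K_n$ under mild hypotheses. There are now results in higher weight, by Emerton--Pollack--Weston \cite{EPW} and Kim \cite{Kim}, and over general abelian fields, by Kataoka \cite{Kat} and Bullach--Honnor \cite{BH}. All of these use Kato's Euler system.

\subsection{The work of Cauchi and Lei}
Let $f$ and $g$ be cuspidal newforms of weights $k_f+2>k_g+2\ge1$, levels $N_f,N_g$ and characters $\epsilon_f,\epsilon_g$. Put $N=N_fN_g$ and $w=k_f+k_g+2$. Let $L/\Qp$ be a large finite extension with ring of integers $\cO$ and uniformizer $\varpi$. Let $T=T_f\otimes T_g$ be the lattice of \cite[\S2.2]{CL} in the product $V=V_f\otimes V_g$ of Deligne's representations. We fix a critical integer $k_g+1\le j\le k_f$ and set
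\[
A_j=T(1+j)\otimes L/\cO,\qquad W_j=T^*(-j)\otimes L/\cO,\qquad \Lambda_n=\cO[\Gal(K_n/\QQ)].
\]
Write $\Sel$ for Bloch--Kato Selmer groups, and $\cX_{j,n}$ for the Pontryagin dual of $\Sel(K_n,A_j)$.

Cauchi and Lei \cite{CL} built elements $\Theta_{j,n}$ and $\Theta^\pm_{j,n}$ from the geometric $p$-adic $L$-functions of $f\otimes g$. They related them to Fitting ideals over $K_n$ in two cases.
\begin{itemize}
\item Suppose that $f$ and $g$ are ordinary, that $(f,g,j)$ is non-anomalous and that the $p$-adic $L$-function is non-zero. Then, for large $p$, $\Theta_{j,n}$ lies in the Fitting ideal of the dual Greenberg Selmer group \cite[Theorem A]{CL}.
\item Suppose that $f$ comes from an elliptic curve with $a_p=0$ and that $g$ has weight one. Then $\Fitt\cX_{0,n}$ contains $(\Theta^+_{0,n},p\Theta^-_{0,n})$ for odd $n$ and $(p\Theta^+_{0,n},\Theta^-_{0,n})$ for even $n$ \cite[Theorem B]{CL}. This assumes one inclusion in two signed main conjectures, the non-vanishing of two signed $p$-adic $L$-functions, and a local hypothesis (H.Kim).
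\end{itemize}

The difficulty in going further is that Beilinson--Flach classes are unbounded at non-ordinary primes. The divisibilities obtained from them in \cite{BLLV} (conditionally) and by Loeffler and Zerbes \cite{LZ25} take place in rings where $p$ is invertible. Fitting ideals over group rings require integral statements.

\subsection{Main theorems}
Let $\alpha_f,\beta_f$ and $\alpha_g,\beta_g$ be the roots of the Hecke polynomials at $p$, with $\alpha$ of smaller or equal valuation. We assume the following throughout.
\begin{itemize}
\item[\textbf{(H1)}] $p\nmid 6N$ and $p>w+1$.
\item[\textbf{(H2)}] $\alpha_f\ne\beta_f$ and $\alpha_g\ne\beta_g$. If $g$ has weight one, then $\alpha_g\not\equiv\beta_g\bmod\varpi$.
\item[\textbf{(H3)}] $T/\varpi$ is absolutely irreducible, and there are $\tau,\iota\in G_{\QQ(\mu_{p^\infty})}$ such that $T/(\tau-1)T\cong\cO$ and $\iota$ acts on $T$ as $-1$.
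\item[\textbf{(H4)}] None of $\alpha_f\alpha_g,\alpha_f\beta_g,\beta_f\alpha_g,\beta_f\beta_g$ is a root of unity times an integral power of $p$.
\end{itemize}
Condition (H3) is the big image hypothesis of \cite[\S11.1]{KLZ}, which is also in force in \cite[Theorems A and C]{CL}. Condition (H4) is automatic if $w$ is odd or $f$ is ordinary, since the four products have complex absolute value $p^{w/2}$. It therefore holds in both cases above.

Call a finite abelian extension $K/\QQ$ \emph{admissible} if its conductor $M=mp^r$, with $p\nmid m$, is prime to $N$, and the ramification index of $p$ is a power of $p$. For example, every abelian $p$-extension unramified at $N$ is admissible. Put $G=\Gal(K/\QQ)$ and
\[
\cX^*_{K,j}=\Hom_\cO(\Sel(K,W_j),L/\cO),\qquad\text{with }(\sigma x)(s)=x(\sigma s).
\]
Note that $W_j$ is the module $A_{w-1-j}$ of the dual forms.

In \S\ref{sec:def} we define $\theta_{K,j}\in L[G]$. For $r\ge1$ it is one member of a family $\Theta_M(\xi)$, linear in $\xi\in\bigwedge^2\Dcris(V)$. As in \cite{CL}, the definition uses geometric $p$-adic $L$-functions. If at least one of $f$ and $g$ is ordinary (a form of weight one always is), then for $\chi$ of conductor $M$ we have
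\begin{equation}\label{eq:MT}
\chi(\theta_{K,j})=p^{r(2j-k_g-1)}\,\tau(\chi)^2\,L(f,g,\chi^{-1},j+1)/\Omega_j .
\end{equation}
Here $\tau(\chi)$ is the Gauss sum and $\Omega_j$ is a period independent of $K$.

\begin{lthm}\label{thmA}
For every admissible field $K$,
\[
\theta_{K,j}\in\Fitt_{\cO[G]}\cX^*_{K,j}.
\]
If $r\ge1$, this ideal contains the image of $\Theta_M(\xi)$ for every $\xi\in\bigwedge^2\Dcris(T)$.
\end{lthm}

Over $K_n$ we also treat the modules and the elements of \cite{CL}.

\begin{lthm}\label{thmB}
For all $n\ge0$ and $\xi\in\bigwedge^2\Dcris(T)$, we have $\Theta_{p^{n+1}}(\xi)\in\Fitt_{\Lambda_n}\cX_{j,n}$. In particular, if $g$ is ordinary, this ideal contains the following elements of \cite[\S3.2]{CL}.
\begin{itemize}
\item[(i)] If $f$ is ordinary: $L_p(\alpha,j,n)$, and also $\Theta_{j,n}$ provided that $T_f/\varpi$ is non-split at $p$.
\item[(ii)] If $f$ is non-ordinary and $a_p(f)\ne0$: $a_p(f)\Theta_{j,n}$.
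\item[(iii)] If $a_p(f)=0$: $\Theta^+_{j,n}$ and $p^{k_f+1}\Theta^-_{j,n}$ for odd $n$, and $p^{k_f+1}\Theta^+_{j,n}$ and $\Theta^-_{j,n}$ for even $n$.
\end{itemize}
\end{lthm}

Anomalous primes are allowed. At non-anomalous primes, (i) and \cite[Lemma 6.1.3]{CL} give back \cite[Theorem A]{CL}, because the Greenberg Selmer group is contained in that of Bloch and Kato. Under (H1)--(H3), part (iii) gives \cite[Theorem B]{CL} without any of the three assumptions listed above, and in every weight.

\subsection{Selmer groups of elliptic curves}
Let $f$ correspond to an elliptic curve $E/\QQ$, and let $\rho=V_g^*$ be an odd irreducible Artin representation with splitting field $F$. Then $W_0=E[p^\infty]\otimes\rho$ and $A_0=E[p^\infty]\otimes\rho^*$. Of the six hypotheses of \cite[\S6.3]{CL} we keep the first four:
\begin{itemize}
\item $(N_E,N_\rho)=1$, and $p\nmid 6N_EN_\rho[F:\QQ]$;
\item $G_\QQ$ surjects onto $\operatorname{Aut}(T_pE)$, and $\rho(\Fr_p)$ has distinct eigenvalues.
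\end{itemize}
Let $I_n\subset\Lambda_n$ be generated by the $\Theta_{p^{n+1}}(\xi)$ for $\xi\in\bigwedge^2\Dcris(T)$.

\begin{lthm}\label{thmC}
\begin{itemize}
\item[(i)] Theorems \ref{thmA} and \ref{thmB} hold for $(E,\rho)$. For $K$ admissible and $\chi$ a character of $G$, the $\chi$-eigenspace of $(E(FK)\otimes\rho)^{\Gal(FK/K)}$ has dimension at most $\ord_\chi\theta_{K,0}$.
\item[(ii)] Suppose that $E$ is supersingular at $p$, and that $p\nmid\ord_\ell(\Delta_E)$ for each prime $\ell$ of multiplicative reduction, where $\Delta_E$ is the minimal discriminant. Then there is $h\in\varprojlim\Lambda_n$ such that
\[
I_n=h\cdot\Fitt_{\Lambda_n}\cX_{0,n}\qquad\text{for all }n\ge0 .
\]
Hence, if $I_n=\Fitt\cX_{0,n}\neq0$ for one $n$, then $I_n=\Fitt\cX_{0,n}$ for all $n$.
\item[(iii)] If, in (ii), $L(f,g,1)/\Omega_0$ is a unit, then $I_n=\Fitt\cX_{0,n}$ for all $n$, and $\Theta^+_{0,2}\notin\Fitt\cX_{0,2}$.
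\end{itemize}
\end{lthm}

\begin{remark}
The invertibility of $h$ is a form of the Iwasawa main conjecture, and we do not prove it in general. Nor do we prove \eqref{eq:MT} when both forms are non-ordinary. In that case our theorems concern the geometric $p$-adic $L$-functions; see \cite{Loe} for the status of their interpolation formula.
\end{remark}

\subsection{The method}
The main step is Theorem \ref{thm:h}. It says that, for each tame level, the unbounded Beilinson--Flach class is the contraction of an \emph{integral} multiple of a determinant of rank two. For tame level one, and with coefficients in the fraction field of the distribution algebra, compare \cite[Theorem A]{BLLV}. We first bound the multiplier at each point of the open disc, and then show that it has no denominator by reducing modulo $\varpi$ at a high layer.

The Euler system argument adapts Mazur--Rubin \cite{MR} and Rubin \cite{Rub}, in the determinantal language of Burns--Sano \cite{BS}. We use only auxiliary fields in which $p$ splits completely, so that any local condition at $p$ passes to the derivative classes. The route from determinants and local points to Fitting ideals is the one taken for elliptic curves in \cite{BH}.

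\section{Notation}

\subsection{Iwasawa algebras}
We enlarge $L$ when convenient, which is harmless by faithful flatness. Write $\Gal(\QQ(\mu_{p^\infty})/\QQ)=\Delta\times\Gamma_1$, let $\gamma\in\Gamma_1$ satisfy $\cyc(\gamma)=1+p$, and put $X=\gamma-1$ and $\Lambda=\cO[[X]]$. Let $\cH$ be the ring of analytic functions on $|X|<1$. Let $\Phi_n$ be the $p^n$-th cyclotomic polynomial in $\gamma$, and set
\[
\omega_{n,a}=\prod_{i=0}^{a-1}\bigl(((1+p)^{-i}\gamma)^{p^n}-1\bigr),\qquad \nabla_i=\frac{\log\gamma}{\log(1+p)}-i .
\]
For $r\ge2$, let $\|\cdot\|_r$ be the supremum norm on the disc $|X|\le|\zeta_{p^{r-1}}-1|$. Let $\cH_r^\circ$ be the ring of functions of norm at most one on this disc.

Fix $m$ prime to $pN$. It suffices to treat one local factor $\cA$ of $\cO[(\ZZ/m)^\times]$ at a time. All characters $\eta$ of $\cA$ have the same prime-to-$p$ part. After lowering exponents in $m$, we may therefore assume that $m/d$ is squarefree and prime to $d$ whenever $d$ is the conductor of such an $\eta$. For a primitive Dirichlet character $\chi$ put
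\[
\tau_m(\chi)=\tau(\chi)\prod_{\ell\mid m,\ \ell\nmid\operatorname{cond}\chi}(-\chi(\ell)).
\]
Then $\sum_a\eta(a)\zeta_m^a=\tau_m(\eta)$ is a unit. So the basis $\zeta_m$ identifies the $\cA$-part of $\cO\otimes\ZZ[\mu_m]$ with $\cA$.

We view $\cR=\cA[[X]]$ as the factor of $\cO[[\Gal(\QQ(\mu_{mp^\infty})/\QQ)]]$ on which $\Delta$ acts by $\cyc^j$. Put $\TT=T^*\otimes\cR$, where $G_\QQ$ acts on $\cR$ by the inverse of the tautological character. For an $\cR$-module $B$, put $T_B=\TT\otimes_\cR B$. For $r\ge1$, twisting by $\cyc^j$ makes $\cR_r=\cA[\Gal(K_{r-1}/\QQ)]$ a quotient of $\cR$. A character of $\cR_r$ is written $\chi=\eta\vartheta$, with $\vartheta$ of conductor $p^a$. It gives the point $\chi\cyc^j$ of $\cR$.

We write $\Fr_\ell$ for arithmetic Frobenius, $\sigma_\ell$ for its image in an abelian Galois group, and $P_\ell(Z)=\det(1-\ell^{-1}Z\Fr_\ell\mid V^*)$ for $\ell\nmid pN$. We define $P_p$ by the same formula, with $\vp^{-1}$ on $\Dcris(V^*)$ in place of $\Fr_p$.

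\subsection{Dieudonn\'e modules}
Let $D=\Dcris(T^*)$, which is dual to $\Dcris(T)$. Let $e_f$ generate $\Fil^0\Dcris(T_f^*)$. Let $v_{f,\alpha}\in\Dcris(V_f)$ be the $\alpha_f$-eigenvector of $\vp$ with $\langle e_f,v_{f,\alpha}\rangle=1$. If $k_g\ge0$, define $e_g$ and $v_{g,\alpha}$ likewise. If $k_g=-1$, let $v_{g,\alpha}$ be a primitive $\alpha_g$-eigenvector in $\Dcris(T_g)$, and choose $e_g\in\Dcris(T_g^*)$ with $\langle e_g,v_{g,\alpha}\rangle=1$. Then
\[
\Fil^{-i}D=\cO\, e_f\otimes e_g\quad(0\le i\le k_g),\qquad \Fil^{-j}D=e_f\otimes\Dcris(T_g^*).
\]
Fix a basis $b_1,b_2$ of $\Dcris(T_g)$, and a vector $v'_g$ with $v_{g,\alpha}\wedge v_g'=b_1\wedge b_2$. For $v,v'\in\Dcris(V_f)$ put
\[
vv'=\tfrac12\bigl((v\otimes b_1)\wedge(v'\otimes b_2)+(v'\otimes b_1)\wedge(v\otimes b_2)\bigr)\in{\textstyle\bigwedge^2}\Dcris(V).
\]
Let $e$ be the generator of $\bigwedge^2\Fil^{-j}D$ with $\langle e,v^2\rangle=\langle e_f,v\rangle^2$. An operator on $D\otimes L$ acts on $e$ through its exterior square.

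By Fontaine--Laffaille theory, $e_f,\vp e_f$ is a basis of $\Dcris(T_f^*)$ unless $f$ is ordinary and $T_f/\varpi$ is split at $p$. When it is a basis, let $v_0,v_1$ be the dual basis. Otherwise put $v_0=v_{f,\alpha}$, which then lies in $\Dcris(T_f)$.

\subsection{Determinants}\label{sec:det}
Let $R$ be a local noetherian ring. We say that a module $Y$ has \emph{deficiency} $t$ if it has a presentation $R^a\to R^{a+t}\to Y\to0$. Let $\delta_Y(y_1,\dots,y_t)$ be the determinant formed by the $a$ relations and lifts of $y_1,\dots,y_t\in Y$. Two such presentations become isomorphic after adding trivial summands, so $Y$ and $t$ determine $\delta_Y$ up to a unit. It commutes with base change, and
\[
\Fitt_R\bigl(Y/(y_1,\dots,y_t)\bigr)=(\delta_Y(y_1,\dots,y_t)),\qquad \delta_{Y/(y)}=\delta_Y(y,-).
\]
If $t=1$, Cramer's rule gives
\begin{equation}\label{eq:cramer}
\delta_Y(y)\,y'=\delta_Y(y')\,y\qquad(y,y'\in Y).
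\end{equation}

A \emph{functional} on a complex $C$ is a morphism $C\to R[-1]$ in the derived category. Suppose that $C=[R^{a+t}\to R^a]$ in degrees $1$ and $2$. Then the module $Y(C)$ of functionals has deficiency $t$, and $H^1(C\otimes B)=\Hom_R(Y(C),B)$ for every $R$-module $B$.

Let $S$ be the set of primes dividing $mpN$, and $G_S$ the Galois group of the maximal extension unramified outside $S$ and $\infty$. Put $C_S=\RG(G_S,\TT)$. For $\ell\mid N$ let $H_\ell$ be $H^1(I_\ell,T^*)$ modulo torsion. Define $C$ by the triangle
\[
C\to C_S\to\bigoplus_{\ell\mid N}\bigl[H_\ell\otimes\cR\xrightarrow{1-\Fr_\ell}H_\ell\otimes\cR\bigr],
\]
where the last complex sits in degrees $1$ and $2$. By (H3) we have $H^0(G_S,T_B)=0$ for all $B$, and $H^2(C_S)$ surjects onto $\bigoplus_{\ell\in S}H^2(\QQ_\ell,\TT)$. Hence $C_S$ and $C$ have the above form, with $t=2$ by the Euler characteristic formula. Write $\delta_S$ and $\delta$ for their determinants. A block triangular presentation lets us normalize them so that
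\[
\delta_S=P_N\,\delta\ \text{ on }Y(C_S),\qquad P_N=\prod_{\ell\mid N}\det(1-\Fr_\ell\mid H_\ell\otimes\cR).
\]
A functional on $\RG(\Qp,T_R)$ is called \emph{local}. It gives functionals on $C_S\otimes R$ and $C\otimes R$. We also note that $H^2(\Qp,\TT)$ is finite by (H4).

\section{Theta elements for Rankin--Selberg convolutions}

\subsection{Beilinson--Flach elements}
Let $\cL:H^1(\Qp,\TT)\to\cH\otimes\cA\otimes D$ be the Perrin-Riou regulator \cite{LLZ11}. Put
\[
\cL_v=\langle\cL(-),v\rangle,\qquad\cL_\alpha=\cL_{v_{f,\alpha}\otimes v_{g,\alpha}},\qquad\lambda=\alpha_f\alpha_g.
\]
At $\chi\cyc^j$ the regulator is a non-zero multiple of $E_\chi\circ\exp^*$, where
\[
E_\chi=\begin{cases}(p^j\vp)^a&\text{if }a\ge1,\\ (1-p^j\chi(p)\vp)(1-p^{-1-j}\chi(p)^{-1}\vp^{-1})^{-1}&\text{if }a=0.\end{cases}
\]
By (H4), $E_\chi$ is invertible and $\exp^*$ identifies $H^1/H^1_f$ with $\Fil^{-j}D\otimes L$. The same holds with any integer $i\geq0$ in place of $j$.

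The existence of $\tau$ forces $\epsilon_f\epsilon_g\not\equiv1\bmod\varpi$. Indeed, two invertible $2\times2$ matrices with the same determinant and a common eigenvalue have two independent intertwiners. So we can choose $c\equiv1\bmod mp$, prime to $6N$, such that
\[
u_c=c^2-c^{-k_f-k_g}\epsilon_f\epsilon_g(c)^{-1}\sigma_c^2
\]
is a unit. For $\fn$ prime to $cpN$, let
\[
\BF_\fn\in\cH\otimes_\Lambda H^1_{\mathrm{Iw}}(\QQ(\mu_{\fn p^\infty}),T^*)
\]
be the class of \cite[Theorem 5.4.2]{LZ16} attached to $c$, $\alpha_f$ and $\alpha_g$, as in \cite[Definition 3.1.1]{CL}. We use the following known properties.

\begin{itemize}
\item[\textbf{(BF1)}] For $\ell\nmid cpN\fn$ we have $\cores\BF_{\fn\ell}=Q_\ell(\sigma_\ell^{-1})\BF_\fn$. Here $Q_\ell\in\cO[Z^{\pm1}]$ is congruent to $-Z^{-1}P_\ell(Z)$ modulo $\ell-1$. See \cite[\S5.6]{KLZ} and \cite[\S8.1]{LZ16}.
\item[\textbf{(BF2)}] The regulator of $\BF_\fn$ pairs to zero with $v_{f,\alpha}\otimes v_{g,\alpha}$ at each prime above $p$ \cite[\S7.1]{LZ16}.
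\item[\textbf{(BF3)}] There is a constant $c_0$ such that $p^{c_0}\lambda^r\BF_\fn$ comes from $H^1(\QQ(\mu_\fn),T^*\otimes\cH_r^\circ[\Delta])$ for all $\fn$ and $r\ge2$.
\item[\textbf{(BF4)}] For $r\ge2$, the class $\lambda^r\BF_\fn\bmod\Phi_{r-1}$ lies in $H^1(\QQ(\mu_\fn),T^*\otimes\Lambda[\Delta]/\Phi_{r-1})$.
\end{itemize}
For (BF3), recall that $\BF_\fn$ is constructed as a distribution of order $\ord_p\lambda$ from congruences between integral classes. The resulting bound on its norm does not depend on $\fn$; see \cite[\S\S2.3--2.4 and the proof of Theorem 8.1.4]{LZ16}. For (BF4), recall that $p$-stabilization only contributes terms of lower level, which vanish modulo $\Phi_{r-1}$; see \cite[\S3]{BL21} and \cite[\S3.4]{BLLV}. What remains is the integral class of level $N$ over $\QQ(\mu_{\fn p^r})$. In weight one, this argument is applied to $f$ and the Hida family through $g$.

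The norm relations are corrected as in \cite[\S7.3]{LLZ14}. Let $d$ run over the divisors of $\fn$ with $\fn/d$ squarefree and prime to $d$, and put
\[
z_\fn=\sum_d\ \prod_{\ell\mid\fn/d}\frac{-\sigma_\ell P_\ell(\sigma_\ell^{-1})-Q_\ell(\sigma_\ell^{-1})}{\ell-1}\cdot\BF_d ,
\]
each term being restricted to $\QQ(\mu_\fn)$. These classes satisfy (BF2)--(BF4), and
\begin{equation}\label{eq:norm}
\cores z_{\fn\ell}=-\sigma_\ell P_\ell(\sigma_\ell^{-1})\,z_\fn\qquad(\ell\nmid\fn).
\end{equation}

Let $\eta$ have conductor $d\mid m$, and let $g_\eta=g\otimes\eta^{-1}$. We write $\omega_g$ for the de Rham class with $q$-expansion $g$. In weight one it is the specialization of the class of \cite[\S10.1]{KLZ}, and is defined modulo $v_{g,\alpha}$.

\begin{lemma}\label{lem:twist}
There is a map $R_\eta:V_{g_\eta}^*\to V_g^*$, equivariant over $\QQ(\mu_d)$, whose transpose sends $\omega_g$ to $\tau(\eta)\omega_{g_\eta}$, and such that
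\[
\sum_{\sigma\in\Gal(\QQ(\mu_d)/\QQ)}\eta(\sigma)^{-1}\sigma\,\BF_d=\sigma_d\,(1\otimes R_\eta)\BF_1^{f,g_\eta},\qquad\sigma_d\in\Delta\times\Gamma_1 .
\]
\end{lemma}

\begin{proof}
Let $t_b:Y_1(d^2N_g)\to Y_1(N_g)$ be the map $x\mapsto x+b/d$, and put $R_\eta=\sum_b\eta(b)t_{b*}$. The first assertion is the identity $\sum_b\eta(b)g(x+b/d)=\tau(\eta)g_\eta(x)$. As $p\nmid d$, the operator $R_\eta$ is also defined in families. By Zariski density, it suffices to check the second assertion for geometric weights and twists $i$.

There, the class of level $M=dp^a$ and index $b$ is $M^i$ times the push-forward of an Eisenstein class of level $M^2Np$ along $x\mapsto(x,x+b/M)$. It is the conjugate under $\sigma_b^{-1}$ of the class of index $1$. See \cite[\S2]{LLZ14} and \cite[\S6.1]{KLZ}. Write $b=b'd+b''p^a$. Then the map is $x\mapsto(x,x+b'/p^a)$, with values in curves of level $d^2Np$, followed by $1\times t_{b''}$. We sum against
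\[
\eta\vartheta(b)=\vartheta(d)\,\eta(p)^a\,\vartheta(b')\,\eta(b'').
\]
The factor $d^i\vartheta(d)$ is the value of $\sigma_d$. The factor $\eta(p)^a$ turns the normalization $\alpha_g^{-a}$ into $\alpha_{g_\eta}^{-a}$.
\end{proof}

\subsection{Definition and basic properties of Theta elements}\label{sec:def}
Let $\boldsymbol\eta_f\in Lv_{f,\alpha}$ be the class that pairs to $1$ with the differential of the dual form. Define $\mathfrak c\in L^\times$ by
\[
\mathfrak c\,\boldsymbol\eta_f\otimes\omega_g\equiv v_{f,\alpha}\otimes v_g'\pmod{v_{f,\alpha}\otimes v_{g,\alpha}}.
\]
We normalize the geometric $p$-adic $L$-functions as
\[
L_p(f_\alpha,g_\eta)=\frac{\mathfrak c\,\sigma_{-1}}{u_c\nabla_0\cdots\nabla_{k_g}}\bigl\langle\cL(\BF_1^{f,g_\eta}),\boldsymbol\eta_f\otimes\omega_{g_\eta}\bigr\rangle .
\]
Up to a unit, this is the integral normalization of \cite[Definition 11.6.3]{KLZ}, which is the one used in \cite[\S6.1]{CL}. We normalize all the elements of \cite{CL} accordingly.

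For $\chi=\eta\vartheta$, the number $\langle E_\chi e,v_{f,\alpha}^2\rangle$ is non-zero by (H4). We can thus define $\bL(\chi)$ by
\begin{equation}\label{eq:defL}
L_p(f_\alpha,g_\eta)(\vartheta\cyc^j)=\eta(p)^{2a}\,\tau(\vartheta)^2\,\langle E_\chi e,v_{f,\alpha}^2\rangle\,\bL(\chi).
\end{equation}
If $f$ or $g$ is ordinary, the interpolation formula reads
\begin{equation}\label{eq:interp}
\bL(\chi)=L_{(p)}(f,g,\chi^{-1},j+1)/\Omega_j .
\end{equation}
See \cite[Theorems 2.7.4 and 10.2.2]{KLZ}, \cite[Theorem 6.3]{Loe} and \cite[\S3.1]{CL}. Here $L_{(p)}$ is the Rankin $L$-function of \cite[\S2.7]{KLZ} without its Euler factor at $p$. The period $\Omega_j$ is $\mathfrak c^{-1}\pi^{2j-k_g+1}\langle f,f\rangle$ times a $p$-adic unit independent of $\chi$. Put
\[
\bL_m(\chi)=\tau_m(\chi)^2\,\bL(\chi)\prod_{\ell\mid m,\ \ell\nmid\operatorname{cond}\chi}P_\ell(\chi(\ell)^{-1}\ell^{-j}).
\]

\begin{defn}
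For $r\ge1$ and $\xi\in\bigwedge^2\Dcris(V)$, let $\Theta_{mp^r}(\xi)\in L[\Gal(\QQ(\mu_m)K_{r-1}/\QQ)]$ be the element whose value at each character $\chi$ is
\[
p^{-r(k_g+1)}\,\langle\vp^{-r}E_\chi e,\xi\rangle\,\bL_m(\chi).
\]
Let $K$ be admissible of conductor $mp^r$. If $r\ge1$, let $\theta_{K,j}$ be the image of $\Theta_{mp^r}(v_0^2)$ in $L[G]$. If $r=0$, define it by $\chi(\theta_{K,j})=\bL_m(\chi)/P_p(\chi(p)^{-1}p^{-j})$.
\end{defn}

Formula \eqref{eq:MT} follows at once from \eqref{eq:interp}.

\begin{proposition}\label{prop:rec}
There is $\varepsilon\in\cR^\times$ such that, for all $\chi$, the function $\varepsilon\,\cL_{v_{f,\alpha}\otimes v_g'}(z_m)$ takes the value $\langle E_\chi e,v_{f,\alpha}^2\rangle\,\bL_m(\chi)$ at $\chi\cyc^j$.
\end{proposition}

\begin{proof}
Let $d$ be the conductor of $\eta$. We ignore the units $u_c$, $\sigma_{-1}$ and $\prod_{i=0}^{k_g}(j-i)$. By \eqref{eq:norm} and Lemma \ref{lem:twist}, the value of $\cL_{v_{f,\alpha}\otimes v_g'}(z_m)$ is
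\[
\tau_m(\eta^{-1})^{-1}\prod_{\ell\mid m/d}\bigl(-\chi(\ell)\ell^jP_\ell(\chi(\ell)^{-1}\ell^{-j})\bigr)\cdot\vartheta(d)d^j\,\tau(\eta)\,L_p(f_\alpha,g_\eta)(\vartheta\cyc^j).
\]
The first factor comes from the basis $\zeta_m$. We have
\[
\tau_m(\eta)\tau_m(\eta^{-1})=\eta(-1)d,\qquad\tau_m(\chi)=\tau_m(\eta)\tau(\vartheta)\eta(p)^a\vartheta(m).
\]
By \eqref{eq:defL}, the value is therefore $\eta(-1)\vartheta(m)^{-1}m^jd^{-1}$ times the required one.

It remains to see that $m/d$ is the value at $\eta$ of a unit of $\cA$. For $\ell\,\|\,m$, let $N_\ell$ be the sum of the elements of $(\ZZ/\ell)^\times$. Then $\prod_{\ell\|m}(1+N_\ell)$ is such a unit.
\end{proof}

\section{Wach modules and local functionals}

\subsection{The regulator as a map of complexes}\label{sec:wach}
Let $\NN$ be the Wach module of $T^*$ over $\cO[[\pi]]$. Let $\BB$ be the ring of analytic functions on $|\pi|<1$, and put $t=\log(1+\pi)$. We recall the following from \cite{Ber03,Ber04,CC,LLZ10,LLZ11}.
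\begin{itemize}
\item[\textbf{(W1)}] We have $(\vp(\pi)/\pi)^w\vp^*\NN\subset\NN\subset\vp^*\NN$. There is an inclusion $\NN\subset\BB\otimes D$ inducing $\NN/\pi\NN=D$. The vector $e_f\otimes e_g$ lifts to some $n_0\in\NN$ with $\vp(n_0)\in\NN$.
\item[\textbf{(W2)}] If $x\in\NN$ and $\zeta$ has order $p^a>1$, then the coefficient of $t^i$ in $x(\zeta\exp(t)-1)$ lies in $\Qp(\zeta)\otimes\vp^a\Fil^{-i}D$.
\item[\textbf{(W3)}] The module $(\vp^*\NN)^{\psi=0}$ is free of rank $4$ over $\Lambda[\Delta]$. The Mellin transform $\fM$ identifies $\Lambda[\Delta]$ with $\cO[[\pi]]^{\psi=0}$, and $\omega_{r-1,a}\cH[\Delta]$ with $\vp^r(\pi)^a(\BB)^{\psi=0}$.
\item[\textbf{(W4)}] Let $d_i$ be the rank of $D/\Fil^{-i}D$. Under (H4), on each $\Delta$-component and for each $\eta$, the determinant of $\cL$ is $\prod_{i=0}^{w-1}\nabla_i^{d_i}$ up to a unit of $\cH$. On each component, $(\vp^*\NN)^{\psi=0}/(1-\vp)\NN^{\psi=1}$ has $\cO$-rank $\sum_{i=0}^{w-1} d_i$.
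\end{itemize}

Every $v\in D$ has a $\Delta$-invariant lift to $\NN$. This lift differs from $1\otimes v$ by an element of $(\pi\BB)^\Delta\otimes D\subset\pi^{p-1}\BB\otimes D$. Hence
\begin{equation}\label{eq:split}
\NN/\pi^{p-1}=(\cO[[\pi]]/\pi^{p-1})\otimes D\quad\text{inside}\quad(\BB/\pi^{p-1})\otimes D.
\end{equation}
Let $\NN_\cA$ be the $\cR$-component of $\NN\otimes\cA$, with Frobenius $\vp\otimes\sigma_p$.

\begin{lemma}\label{lem:complex}
The complex $\RG(\Qp,\TT)$ is represented by $[\NN_\cA\xrightarrow{1-\psi}\NN_\cA]$ in degrees $1$ and $2$.
\end{lemma}

\begin{proof}
This holds with the \'etale $(\vp,\Gamma)$-module in place of $\NN$ \cite{CC}. Both modules are $\varpi$-adically complete and torsion-free, so we may compare the two complexes modulo $\varpi$. There $\psi(\pi^{-pi}\NN)\subset\pi^{-i}\NN$, so $\psi$ is locally nilpotent on $\NN[1/\pi]/\pi^{-1}\NN$. Finally, $\Delta$ acts on $\pi^{-1}\NN/\NN$ by $\cyc^{-1}$, which differs from $\cyc^j$ because $0\le j\le p-3$.
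\end{proof}

The regulator is $\fM^{-1}\circ(1-\vp)$ on $\NN_\cA^{\psi=1}$. We extend it to $\NN_\cA$ as $\fM^{-1}\circ(1-\vp\psi)$, noting that $1-\vp\psi$ maps $\NN$ into $(\vp^*\NN)^{\psi=0}$. Each $\cL_v$ is then a local functional with coefficients in $\cH\otimes\cA$. This matters at anomalous primes, where a local class need not be a universal norm.

\subsection{Integral functionals}
We begin with a variant of \cite[Lemma 3.44]{BL17} and \cite[\S A.2]{CL}. Let $r\ge1$. Applying $\vp^r$ to \eqref{eq:split}, we see that $\fM^{-1}\otimes\vp^{-r}$ is integral modulo $\omega_{r-1,p-1}$ on $((\vp^r)^*\NN)^{\psi=0}$. This module contains the free module $(\vp^*\NN)^{\psi=0}$, on which we choose an integral $\Lambda$-linear lift. Extending scalars to $\cA$ and composing with $1-\vp\psi$, we obtain maps
\[
\sP_v:\NN_\cA\to\cR,\qquad\sP_v\equiv\langle\vp^{-r}\cL(-),v\rangle\pmod{\omega_{r-1,p-1}}\qquad(v\in\Dcris(T)).
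\]
Over $\cR_r$, these local functionals kill $H^1_f$.

\begin{proposition}\label{prop:divide}
For $v,v'\in\Dcris(T)$ there are local functionals $\sQ_1,\sQ_2$ over $\cR$ which kill $H^1_f$ over $\cR_r$ and satisfy $\sP_v\wedge\sP_{v'}=\omega_{r-1,k_g+1}\,\sQ_1\wedge\sQ_2$.
\end{proposition}

\begin{proof}
Put $\omega=\omega_{r-1,k_g+1}$, a squarefree distinguished polynomial. Its zeros on our $\Delta$-component are characters $\vartheta\cyc^i$ with $0\le i\le k_g$. As $0<j-i<p-1$, such a $\vartheta$ is non-trivial. Let $p^a$ be its conductor.

For $x\in\NN_\cA$, the value of $\cL(x)$ at this zero is a multiple of the $\vartheta$-resolvent of the coefficient of $t^i$ in $x(\zeta_{p^a}\exp(t)-1)$. The term $\vp\psi(x)$ does not contribute, since its coefficients are defined over $\Qp(\mu_{p^{a-1}})$. By (W2), the value lies in $\vp^a\Fil^0D$ up to extension of scalars, and $\Fil^0D$ has rank one.

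So for each prime $\mathfrak q\mid\omega$ of $\Lambda$ there is a line $l_{\mathfrak q}\subset\operatorname{Frac}(\Lambda/\mathfrak q)^2$ such that $(\sP_v,\sP_{v'})\bmod\mathfrak q$ takes values in $l_{\mathfrak q}\otimes\cA$. Let $J\subset\Lambda^2$ consist of the vectors whose reductions lie in all these lines. The module $\Lambda^2/J$ has no $p$-torsion and has characteristic ideal $(\omega)$. Hence $J$ has a basis of determinant $\omega$. The pair $(\sP_v,\sP_{v'})$ takes values in $J\otimes\cA$, and we let $\sQ_1,\sQ_2$ be its coordinates in this basis.

Each $\omega\sQ_i$ is a combination of $\sP_v$ and $\sP_{v'}$. Moreover,
\begin{equation}\label{eq:omega}
\text{the image of $\omega$ in $\cR_r$ lies in }p^{r(k_g+1)}\Zp^\times .
\end{equation}
Hence $\sQ_1$ and $\sQ_2$ kill $H^1_f$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $r\ge3$.
\begin{itemize}
\item[(i)] The map $\lambda^r\cL_\alpha$ on $\NN_\cA$ is integral modulo $\Phi_{r-1}$.
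\item[(ii)] There are $y_r\in H^1(\Qp,\TT)$ and $F_r\in\Zp[[X]]$ such that $\lambda^r\cL_\alpha(y_r)\equiv F_r\bmod\Phi_{r-1}$, and $F_r\bmod p$ vanishes to order exactly $1+wp^{r-2}$.
\item[(iii)] The functions $\cL_\alpha(y)$, for $y\in H^1(\Qp,\TT)$, have no common zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\lambda^r\cL_\alpha=\langle\vp^{-r}\cL,v_{f,\alpha}\otimes v_{g,\alpha}\rangle$. By (W2), $\vp^{-r}\cL\bmod\Phi_{r-1}$ takes values in $\Fil^0$. Some $v\in\Dcris(T)$ agrees with $v_{f,\alpha}\otimes v_{g,\alpha}$ on $\Fil^0D$, and then $\lambda^r\cL_\alpha\equiv\sP_v$.

(ii) By (W1), $\vp$ preserves $\pi^w\NN$ and is topologically nilpotent on $\pi^{w+1}\NN$. Hence
\[
y=(1+\pi)\,\vp(\pi)\,\vp^{r-1}(\pi)^w\,\vp^r(n_0)
\]
lies in $(\pi^{w+1}\NN)^{\psi=0}$. The series $\sum_i(\vp\otimes\sigma_p)^i(y\otimes1)$ converges to an element fixed by $\psi$. Let $y_r$ be its $\cR$-component. The congruence then holds with $F_r=\fM^{-1}((1+\pi)\vp(\pi\,\vp^{r-2}(\pi)^w))$.

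For a power series $F$ we have $X\cdot(1+\pi)\vp(F)=(1+\pi)\vp((1+\pi)\gamma F-F)$. Modulo $p$, the map $F\mapsto(1+\pi)\gamma F-F$ raises the $\pi$-adic order by exactly one. So $F_r$ has the same order modulo $p$ as $\pi\,\vp^{r-2}(\pi)^w$.

(iii) By (W4), a common zero would be a finite order twist of $\cyc^i$ with $i\ge0$. At such a point, the image of $\cL$ contains the image of $\Fil^0D$ under an invertible function of $\vp$. This pairs non-trivially with the eigenvector $v_{f,\alpha}\otimes v_{g,\alpha}$.
\end{proof}

\section{Euler systems and determinants}

In \S\S\ref{sec:derivative}--\ref{sec:bound}, we fix a local homomorphism $\cR\to R$, where $R$ is reduced, local, and finite free over $\cO$. We also fix a local functional $\sQ$ over $R$. An \emph{Euler system for $(T_R,\sQ)$} is a family $\bc_\fn\in H^1(\QQ(\mu_\fn),T_R)$, indexed by the squarefree $\fn$ prime to $cmpN$, such that:
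\begin{itemize}
\item the classes are unramified outside $S$ and satisfy \eqref{eq:norm};
\item if $p$ splits completely in a subfield of $\QQ(\mu_\fn)$, then $\sQ$ kills the corestriction of $\bc_\fn$ to that subfield at each prime above $p$.
\end{itemize}
The factor in \eqref{eq:norm} is a unit times $\det(1-\ell^{-1}\Fr_\ell)$, computed on $T_R\otimes_R R[(\ZZ/\fn)^\times]$.

\subsection{Derivative classes}\label{sec:derivative}

\begin{lemma}\label{lem:disjoint}
Let $F_1$ be the compositum of $\QQ^{\mathrm{ab}}$ and the fields cut out by $T_f$ and $T_g$. Let $F_2$ be generated by all $p$-power roots of rational numbers. Then $F_1\cap F_2=\QQ(\mu_{p^\infty})$.
\end{lemma}

\begin{proof}
Otherwise the Galois module $\mu_p$ is a chief factor of $\Gal(F_1/\QQ)$. The residual representations of $f$ and $g$ are absolutely irreducible and $p\ge5$. By Dickson's classification, their images have no composition factor of order $p$. So $\mu_p$ occurs in one of the two residual adjoint representations. These are semisimple, and their one-dimensional constituents have order at most two. But $p-1>2$.
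\end{proof}

Fix $s\ge1$ and put $R_s=R/p^s$. A \emph{Kolyvagin prime} is a prime $\ell\nmid cmpN$ such that $\ell\equiv1\bmod p^s$ and $T_{R_s}/(\Fr_\ell-1)\cong R_s$. Let $\QQ(\ell)$ be the subfield of $\QQ(\mu_\ell)$ of degree $p^s$. Choose $\Fr_\ell$ trivial on it, and a generator $\varsigma_\ell$ of tame inertia. For every $R_s$-module $B$, evaluation at $\Fr_\ell$ and at $\varsigma_\ell$ gives
\[
(\mathrm f_\ell,\mathrm s_\ell):H^1(\QQ_\ell,T_B)\xrightarrow{\sim}T_B/(\Fr_\ell-1)\oplus T_B^{\Fr_\ell=1}\cong B\oplus B.
\]
The adjugate $\adj(1-\Fr_\ell)$ induces an isomorphism between the two summands. A \emph{Kolyvagin level} is a product $\fn$ of distinct Kolyvagin primes such that, for each $\ell\mid\fn$, all primes dividing $p\fn/\ell$ split completely in $\QQ(\ell)$.

Our Euler systems need not be universal norms in the cyclotomic tower, so we include a proof of the usual properties of derivative classes. The use of an auxiliary tame prime follows \cite[\S9.1]{Rub}.

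\begin{lemma}\label{lem:derivative}
An Euler system gives, for each Kolyvagin level $\fn$, a class $\kappa_\fn\in H^1(\QQ,T_{R_s})$ unramified outside $S$ and $\fn$. We have $\kappa_1=\bc_1$ and $\sQ(\kappa_\fn)=0$. For $\ell\mid\fn$ we have $\mathrm f_\ell(\kappa_\fn)=0$ and $\mathrm s_\ell(\kappa_\fn)\in R_s^\times\,\mathrm f_\ell(\kappa_{\fn/\ell})$.
\end{lemma}

\begin{proof}
Let $B_\fn=R_s[\epsilon_\ell:\ell\mid\fn]/(\epsilon_\ell^2)$. It is a quotient of the group ring of $\prod_{\ell\mid\fn}\Gal(\QQ(\ell)/\QQ)$, with $\varsigma_\ell$ acting as $1+\epsilon_\ell$. By Shapiro's lemma, $\bc_\fn$ gives a class in $H^1(\QQ,T_{B_\fn})$. This class vanishes modulo each $\epsilon_\ell$, because the splitting conditions make the Euler factor at $\ell$ equal to $\det(1-\Fr_\ell\mid T_{R_s})=0$. The functor $B\mapsto H^1(\QQ,T_B)$ is left exact, so the class is $(\prod_\ell\epsilon_\ell)\kappa_\fn$ for a unique $\kappa_\fn$. Since $G_{\Qp}$ acts trivially on $B_\fn$, the local condition on $\bc_\fn$ gives $\sQ(\kappa_\fn)=0$.

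Fix $\ell\mid\fn$ and write $\Fr=\Fr_\ell$ and $\epsilon=\epsilon_\ell$. By Lemma \ref{lem:disjoint}, there is a prime $q$ with three properties: $\Fr_q$ acts as $-1$ on $T_{R_s}$; $q-1$ is divisible by a large power of $p$; and $\ell$ is not a $p$-th power modulo $q$. The Euler factor at $q$ is a unit, and $\Fr$ generates the $p$-part $H$ of $(\ZZ/q)^\times$.

Put $B=B_{\fn/\ell}[H]$. Represent the images of $\bc_{q\fn/\ell}$ and $\bc_{q\fn}$ by cocycles $y$ and $x=x_0+\epsilon x_1$, with values in $T_B$ and $T_{B[\epsilon]}$. After changing $x$ by a coboundary, we have $x_0=u\det(1-\Fr\mid T_B)\,y$ for a unit $u$.

The class giving $x$ is unramified above $\ell$, and $\QQ(\ell)$ is totally ramified at $\ell$. So locally this class is a restriction from $\QQ_\ell$. Under Shapiro's lemma, restriction is multiplication by the norm element, which vanishes in $R_s[\epsilon]$. Hence on $G_{\QQ_\ell}$ the cocycle $x$ is the coboundary of some $b_0+\epsilon b_1$. This gives
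\[
x_1(\Fr)=(\Fr-1)b_1,\qquad x_1(\varsigma_\ell)=b_0,\qquad(\Fr-1)\bigl(b_0+u\adj(1-\Fr)\,y(\Fr)\bigr)=0 .
\]
If $H$ is large, a vector of $T_B$ fixed by $\Fr$ is fixed by a subgroup of $H$ of order at least $p^s$. It is then killed by the augmentation $H\to1$. Under this augmentation $x_0$ vanishes, while $x_1$ and $y$ represent unit multiples of $\kappa_\fn$ and $\kappa_{\fn/\ell}$, each multiplied by $\prod_{\ell'\ne\ell}\epsilon_{\ell'}$. Both assertions at $\ell$ follow.
\end{proof}

\subsection{The Euler system bound}\label{sec:bound}
We view both $\bc_1$ and $\delta_S(\sQ,-)$ as homomorphisms $Y(C_S)\to R$.

\begin{proposition}\label{prop:ES}
Let $\bc$ be an Euler system for $(T_R,\sQ)$ with $u\,\bc_1=v\,\delta_S(\sQ,-)$ for some $u,v\in R$. Suppose that one of the two classes $\bc_1$, $\delta_S(\sQ,-)$ vanishes at no point of $R[1/p]$. Let $\bar R$ be an Artinian quotient of $R$ which is a principal ideal ring. Then there is $\sd\in R$ with $v\sd\in uR$ whose image in $\bar R$ generates the ideal
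\[
\mathfrak a=\sQ\bigl(H^1(\Qp,T_{\bar R})\bigr)\cdot\prod_{\ell\in S}\Fitt_{\bar R}H^2(\QQ_\ell,T_{\bar R}).
\]
\end{proposition}

\begin{proof}
Let $s$ be large. All constants below are independent of $s$.

\emph{Step 1: linear algebra.} Let $\ell_1\cdots\ell_i$ be a Kolyvagin level, and put $S_i=S\cup\{\ell_1,\dots,\ell_i\}$. The group $H^2(G_{S_i},T_{R_s})$ surjects onto $\bigoplus_aH^2(\QQ_{\ell_a},T_{R_s})\cong R_s^i$. Hence $Y(\RG(G_{S_i},T_{R_s}))$ has deficiency $2+i$. Its quotient $Y_i$ by $\sQ,\mathrm f_{\ell_1},\dots,\mathrm f_{\ell_i}$ has deficiency one. Put $\beta_i=\delta_{Y_i}$ and $\kappa_i=\kappa_{\ell_1\cdots\ell_i}$. Both lie in $\Hom(Y_i,R_s)$, and for $i=0$ they are $\delta_S(\sQ,-)$ and $\bc_1$.

The modules $Y_i$ and $Y_{i-1}$ are the quotients of one module of deficiency two by $\mathrm f_{\ell_i}$ and by $\mathrm s_{\ell_i}$. After scaling $\beta_i$ and $\kappa_i$ by units, we thus have
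\[
\beta_i(\mathrm s_{\ell_i})=\beta_{i-1}(\mathrm f_{\ell_i}),\qquad\kappa_i(\mathrm s_{\ell_i})=\kappa_{i-1}(\mathrm f_{\ell_i}).
\]
Let $\nu_i$ denote $\kappa_i$ or $\beta_i$, according to which class is assumed not to vanish. By \eqref{eq:cramer},
\begin{equation}\label{eq:step}
\nu_{i-1}(\mathrm f_{\ell_i})\cdot(u\kappa_i-v\beta_i)=(u\kappa_{i-1}-v\beta_{i-1})(\mathrm f_{\ell_i})\cdot\nu_i .
\end{equation}
Let $\Sigma_i=\Hom(Y_i,\bar R)$. This is a Selmer group for $T_{\bar R}$. Let $\Sigma_i^\perp$ be the Selmer group of the Cartier dual for the orthogonal local conditions.

\emph{Step 2: choice of primes.} Suppose that $\ell_1,\dots,\ell_{i-1}$ have been chosen, and that for a constant $c_1$ we have
\begin{equation}\label{eq:induction}
p^{c_1}\in\nu_{i-1}(Y_{i-1}),\qquad p^{c_1}(u\kappa_{i-1}-v\beta_{i-1})=0.
\end{equation}
This holds for $i=1$. Suppose that $\Sigma_{i-1}^\perp\ne0$, and choose a non-zero $x^\perp$ in it which is killed by the maximal ideal. By the Smith normal form, there is a surjective $x\in\Sigma_{i-1}$.

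Let $F'$ be generated by the field cut out by $T_{R_s}$, the fields $\QQ(\ell_a)$ for $a<i$, and the $p^s$-th roots of $p,\ell_1,\dots,\ell_{i-1}$. We modify $\tau$ and $\iota$ by inertia at the primes dividing $m\ell_1\cdots\ell_{i-1}$ and then use Lemma \ref{lem:disjoint}. We may thus assume that they fix $\mu_m$, the $\QQ(\ell_a)$ and all these roots. Then $\iota$ is central in $\Gal(F'/\QQ)$ and acts as $-1$. So restriction to $G_{F'}$ is injective on $H^1$ for all quotients of $T_{R_s}$ and their Cartier duals.

For each class $y\in\{x,x^\perp,\nu_{i-1}\}$, consider the affine function
\[
\sigma\mapsto y(\sigma\tau)\bmod(\tau-1),\qquad\sigma\in G_{F'} .
\]
Its values lie in a free module of rank one. By absolute irreducibility, the image of $\tau-1$ contains no non-zero Galois submodule, and this remains true modulo any ideal. So the linear part of the function vanishes modulo an ideal only if $y$ does. We draw two conclusions, with respect to Haar measure on $G_{F'}$.
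\begin{itemize}
\item For $y=x$ or $x^\perp$, the value is a non-unit on a set of measure at most $1/p$.
\item For $y=\nu_{i-1}$, and a given homomorphism $R\to\overline{\ZZ}_p$, the value is divisible by $p^{c_2}$ on a set of measure at most $p^{c_1-c_2}$.
\end{itemize}
For a large constant $c_2$, some $\sigma$ avoids all these sets. Let $\ell_i$ be a prime whose Frobenius is close to $\sigma\tau$. Then $\ell_1\cdots\ell_i$ is a Kolyvagin level.

The element $\nu_{i-1}(\mathrm f_{\ell_i})=\nu_i(\mathrm s_{\ell_i})$ divides a bounded power of $p$, because $R$ has finite index in its normalization. By \eqref{eq:step}, condition \eqref{eq:induction} holds at the next stage with a new constant.

Moreover, $\mathrm f_{\ell_i}$ maps $\Sigma_{i-1}$ onto $\bar R$. By global reciprocity, every class in $\Sigma_i^\perp$ is unramified at $\ell_i$, and hence trivial there. So $\Sigma_i^\perp\subset\Sigma_{i-1}^\perp$. The inclusion is strict, since $x^\perp\notin\Sigma_i^\perp$.

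\emph{Step 3: conclusion.} After a bounded number $i$ of steps, we have $\Sigma_i^\perp=0$. Write $Y_i\otimes\bar R=\bar R\oplus Y'$, so that $\beta_i(Y_i)\bar R=\Fitt Y'$. The Greenberg--Wiles formula \cite[Proposition 2.3.5]{MR} and the local Euler characteristic formulae give
\[
\operatorname{length}Y'=\operatorname{length}\bigl(\bar R/\sQ(H^1(\Qp,T_{\bar R}))\bigr)+\sum_{\ell\in S}\operatorname{length}H^2(\QQ_\ell,T_{\bar R}).
\]
So some value of $\beta_i$ lifts to an element $\sd_s\in R$ whose image generates $\mathfrak a$. By \eqref{eq:induction}, $v\sd_s\in uR+p^{s-c_3}R$ for a constant $c_3$. We take for $\sd$ a limit point of the $\sd_s$.
\end{proof}

\subsection{Integrality of the multiplier}

\begin{theorem}\label{thm:h}
There is $h\in\cR$ such that $z_m=h\,\delta(\cL_\alpha,-)$ as homomorphisms $Y(C_S)\to\cH\otimes\cA$.
\end{theorem}

\begin{proof}
\emph{Step 1: one character at a time.} Fix a character $\eta$ of $\cA$, of conductor $d$, and specialize everything at $\eta$. Put $P=P_N\prod_{\ell\mid m/d}P_\ell(\sigma_\ell^{-1})\in\Lambda$. For $\ell\ne p$, the group $H^2(\QQ_\ell,T_\Lambda)$ is the cokernel of $1-\Fr_\ell$ on $H^1(I_\ell,T_\Lambda)$. Hence $\prod_{\ell\in S}\Fitt H^2(\QQ_\ell,T_\Lambda)$ contains $p^{c_4}P$ for some $c_4$.

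Let $x$ be a point of the disc defining $\|\cdot\|_r$, and $R$ the ring of integers of its residue field. By (BF2) and (BF3), the classes $p^{c_0}\lambda^rz_{d\fn}(x)$ form an Euler system for $(T_R,\sQ)$, where $\sQ$ is an integral multiple of $\cL_\alpha(x)$. Outside a countable set of $x$, we have $P(x)\ne0$. The ideal $\mathfrak a$ of Proposition \ref{prop:ES} is then non-zero for every sufficiently large Artinian quotient of $R$.

Suppose first that $\delta(\cL_\alpha,-)=0$ at $\eta$. If $z_d\ne0$ at $\eta$, we apply the proposition with $u=0$ and $v=1$ at a general $x$, and get $\sd=0$. This is absurd, so $z_m=0$ at $\eta$.

Otherwise, call $\eta$ \emph{good}. By (BF2) and \eqref{eq:cramer}, we then have $z_m=h_\eta\delta(\cL_\alpha,-)$ with $h_\eta\in\operatorname{Frac}\cH$. By \eqref{eq:norm}, $Pz_d=h_\eta\delta_S(\cL_\alpha,-)$ up to a unit of $\Lambda$. At a general $x$, the proposition gives
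\[
|p^{c_0+c_4}\lambda^rh_\eta(x)\,\cL_\alpha(y)(x)|\le1\qquad\text{for all }y\in H^1(\Qp,\TT).
\]
So each $h_\eta\cL_\alpha(y)$ is analytic. By Lemma \ref{lem:lower}(iii), $h_\eta\in\cH$.

Now take $y=y_r$. Since $1+wp^{r-2}<(p-1)p^{r-2}$, evaluating $F_r$ at a root of $\Phi_{r-1}$ shows that $\|\lambda^r\cL_\alpha(y_r)\|_r\ge|p|$. The norm is multiplicative, so $\|h_\eta\|_r$ is bounded independently of $r$. Thus $h_\eta\in\Lambda[1/p]$.

\emph{Step 2: removing the denominator.} If no character is good, take $h=0$. Otherwise, let $\cA'$ be the image of $\cA$ under the good characters. The $h_\eta$ define $h'\in\cA'[[X]][1/p]$. If $h'$ is integral, any lift of it to $\cR$ will do. Suppose instead that $h'=\varpi^{-a}h_0$, with $a\ge1$ and $h_0\in\cA'[[X]]$ not divisible by $\varpi$.

Let $r\ge3$ and $R=\cA'[X]/\Phi_{r-1}$. For $b\in\Zp$, define $\cR\to R$ by $\gamma\mapsto(1+p)^b\gamma$. Let $\bc_\fn$ and $\sQ$ be the images of $\lambda^rz_{m\fn}$ and $\lambda^r\cL_\alpha$. For $b=0$ they are integral, by (BF4) and Lemma \ref{lem:lower}(i).

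They remain integral for small $b$, with the same reductions modulo $\varpi$. For $\sQ$ this follows by continuity, because $\cL_\alpha$ factors through a finitely generated $\cR$-module. For the $\bc_\fn$ it follows from (BF3), uniformly in $\fn$, because the maps $\cH_r^\circ\to R[1/p]$ converge uniformly as $b\to0$. Choose a small $b$ such that $\delta_S(\sQ,-)$ vanishes at no point of $R[1/p]$. This excludes only countably many $b$.

We have $\varpi^aP_N\,\bc_1=h_0\,\delta_S(\sQ,-)$. Let $k$ be the residue field of $\cO$, and apply Proposition \ref{prop:ES} with
\[
\bar R=k[X]/X^{(p-1)p^{r-2}}.
\]
Each $H^2(\QQ_\ell,\TT)$ is finitely generated over $\cO$. So the product of their Fitting ideals has image $(X^{c_5})$ in $k[[X]]$, for some $c_5$ independent of $r$. Let $r$ be large. By Lemma \ref{lem:lower}(ii), we obtain $\sd\in R$ with $h_0\sd\in\varpi R$, whose image in $\bar R$ has order at most $c_5+1+wp^{r-2}$.

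Let $\mathfrak m$ be the maximal ideal of $\cA'/\varpi$. Take $i$ maximal such that $h_0\bmod\varpi$ has coefficients in $\mathfrak m^i$. Let $c_6$ be the order of its image in $(\mathfrak m^i/\mathfrak m^{i+1})[[X]]$. Then $h_0\sd\in\varpi R$ forces
\[
c_6+c_5+1+wp^{r-2}\ge(p-1)p^{r-2}.
\]
As $w<p-1$, this fails for large $r$.
\end{proof}

\section{Results on Fitting ideals}

\subsection{Abelian fields}
At $\chi\cyc^j$ the regulator factors through $E_\chi\circ\exp^*$. So there is a scalar $Z(\chi)$ such that, for all $v,v'\in\Dcris(V)$,
\[
\delta(\cL_v,\cL_{v'})(\chi\cyc^j)=Z(\chi)\,\langle E_\chi e,v\wedge v'\rangle .
\]
We evaluate Theorem \ref{thm:h} on $\cL_{v_{f,\alpha}\otimes v_g'}$ and use Proposition \ref{prop:rec}. After replacing $h$ by $\varepsilon h$, we get
\begin{equation}\label{eq:key}
\bL_m(\chi)=h(\chi\cyc^j)\,Z(\chi)\qquad\text{for all }\chi.
\end{equation}
Let $v,v'\in\Dcris(T)$ and $r\ge1$, and let $\sQ_1,\sQ_2$ be as in Proposition \ref{prop:divide}. By \eqref{eq:key} and \eqref{eq:omega}, we have in $\cR_r[1/p]$
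\begin{equation}\label{eq:theta}
\Theta_{mp^r}(v\wedge v')=p^{-r(k_g+1)}h\,\delta(\sP_v,\sP_{v'})\in\Zp^\times\cdot h\,\delta(\sQ_1,\sQ_2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $R$ be a local factor of $\cO[G]$. As $K$ is admissible, $R$ is a quotient of $\cR_r$ (of $\cR_1$ if $r=0$) for a suitable $\cA$. Put $B=R\otimes L/\cO$. By Shapiro's lemma, $\Sel(K,W_j)\otimes_{\cO[G]}R$ is contained in $H^1(C\otimes B)$, whose dual is $Y(C)\otimes R$.

Suppose that $r\ge1$. The functionals $\sQ_1,\sQ_2$ kill $H^1_f(\Qp,T_R)\otimes L/\cO$, and hence the Selmer group. So $\cX^*_{K,j}\otimes R$ is a quotient of $(Y(C)\otimes R)/(\sQ_1,\sQ_2)$. Its Fitting ideal therefore contains $\delta(\sQ_1,\sQ_2)$, and we conclude by \eqref{eq:theta}.

Suppose that $r=0$. For $x\in\NN_\cA$ let $x_j$ be the coefficient of $t^j$. By \eqref{eq:split}, the map $x\mapsto x_j$ is a surjection onto $D\otimes\cA$. Put $\mathsf E=1-p^{-1-j}\vp^{-1}\sigma_p^{-1}$. We have $\vp\psi(x)=p^{-1}\sum_{\zeta^p=1}x(\zeta(1+\pi)-1)$. By (W2), it follows that $((1-\psi)x)_j\equiv\mathsf Ex_j$ modulo $\Fil^{-j}$. We obtain a map of complexes
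\[
C\otimes R\to\bigl[D\otimes R\xrightarrow{\ \mathsf E\ }(D/\Fil^{-j}D)\otimes R\bigr],
\]
which is surjective on $H^2$. Its fibre $C'$ is therefore represented by a square matrix in degrees $1$ and $2$.

On local classes, the regulator at $\cyc^j$ is $j!(1-p^j\vp\sigma_p)x_j=j!E_\chi\mathsf Ex_j$. So $x\mapsto x_j$ kills $H^1_f$, and $\cX^*_{K,j}\otimes R$ is a quotient of $Y(C')$. Thus the determinant of $C'$ lies in the Fitting ideal.

After inverting $p$, the operator $\mathsf E$ identifies the target complex with $(\Fil^{-j}D\otimes R)[-1]$. This multiplies the determinant by $\det\mathsf E$, whose value at $\chi$ is $P_p(\chi(p)^{-1}p^{-j})$. Up to a unit of $R$, the determinant of $C'$ thus has the values $Z(\chi)/P_p(\chi(p)^{-1}p^{-j})$. By \eqref{eq:key}, $\theta_{K,j}$ is a multiple of it.
\end{proof}

\subsection{The cyclotomic tower}
From now on $m=1$ and $r=n+1$, so that $\cR=\Lambda$ and $\cR_r=\Lambda_n$. The next result passes from $W_j$ to $A_j$.

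\begin{proposition}\label{prop:dual}
Let $\sQ_1,\sQ_2$ be local functionals over $\Lambda$ which kill $H^1_f$ over $\Lambda_n$. Then the image of $\delta(\sQ_1,\sQ_2)$ lies in $\Fitt_{\Lambda_n}\cX_{j,n}$.
\end{proposition}

\begin{proof}
We may assume that $\delta(\sQ_1,\sQ_2)\ne0$. Represent $\RG(\Qp,\TT)$ by a complex $[P^0\to P^1\to P^2]$ of finite free modules. Let $Z^1\subset P^1$ be the cocycles, and $Z_0\subset Z^1$ the kernel of $\sQ=(\sQ_1,\sQ_2)$. Let $U\subset Z_0$ consist of the cocycles whose class over $\Lambda_n$ lies in $H^1_f$. The modules $P^1/Z^1$, $Z^1/Z_0$ and $Z_0/U$ have no $p$-torsion, so $U$ is free.

The module $Z_0/U$ is a $\Lambda_n$-module. At a character of $\Lambda_n$, it embeds in the kernel of $\sQ$ on the two-dimensional space $H^1/H^1_f$. This kernel has the same dimension as the cokernel. Hence
\begin{equation}\label{eq:index}
\Char(Z_0/U)\ \text{ divides }\ \Char(\Lambda^2/\sQ(Z^1)).
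\end{equation}

Let $C_U$ be the Selmer complex \cite{Nek} with local conditions $[P^0\to U]$ at $p$ and $[\TT^{I_\ell}\xrightarrow{1-\Fr_\ell}\TT^{I_\ell}]$ at $\ell\mid N$, all in degrees $0$ and $1$. It is perfect. Over the residue field, $H^0$ of each local condition injects into the local $H^0$. By (H3) and Poitou--Tate duality, $C_U$ is therefore represented by free modules in degrees $1$ and $2$.

The map $\sQ$ is injective on $H^1(C_S)$, and all classes in $H^1(\QQ_\ell,\TT)$ are unramified for $\ell\ne p$. So $H^1(C_U)=0$, and there is an exact sequence
\[
0\to H^1(C_S)\to Z^1/U\to H^2(C_U)\to H^2(C_S)\to\bigoplus_{\ell\in S}H^2(\QQ_\ell,\TT)\to0 .
\]
The last term has characteristic ideal $(P_N)$, and $\delta_S(\sQ_1,\sQ_2)$ generates $\Char(\Lambda^2/\sQ(H^1(C_S)))\cdot\Char H^2(C_S)$. It follows that
\[
\Char H^2(C_U)\cdot\Char(\Lambda^2/\sQ(Z^1))=\delta(\sQ_1,\sQ_2)\cdot\Char(Z_0/U).
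\]
As $H^2(C_U)$ has a square presentation, \eqref{eq:index} gives $\delta(\sQ_1,\sQ_2)\in\Fitt_\Lambda H^2(C_U)$.

Finally, $H^2(C_U)\otimes\Lambda_n=H^2(C_U\otimes\Lambda_n)$. By global duality, this is the quotient of the Pontryagin dual of $H^1(G_{K_n,S},A_j)$ by the images of $H^1$ of the local conditions. These local classes lie in $H^1_f$. So the module surjects onto $\cX_{j,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertion follows from \eqref{eq:theta} and Proposition \ref{prop:dual}.

Let $g$ be ordinary and write $\Theta=\epsilon_g(p)^{-r}\Theta_{p^r}$. By \eqref{eq:defL} we have $\Theta(v_{f,\alpha}^2)=\alpha_f^{2r}L_p(\alpha,j,n)$. If $f$ is ordinary, then $v_{f,\alpha}$ is integral. This gives the first part of (i).

In the remaining cases $v_0,v_1$ is a basis of $\Dcris(T_f)$. The normalized eigenvectors are $v_{f,\alpha}=v_0+\alpha_f^{-1}v_1$ and $v_{f,\beta}=v_0+\beta_f^{-1}v_1$. We compare values at all characters, using \cite[Theorem 6.3]{Loe} for $f_\beta$ and \cite[Proposition 3.7.1]{BLLV} for the functions $L_p^?$. In the notation of \cite[\S3.2]{CL}, this gives
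\begin{align*}
\Theta(v_{f,\beta}^2)&=\beta_f^{2r}L_p(\beta,j,n),\\
2\,\Theta(v_{f,\alpha}v_{f,\beta})&=(\alpha_f\beta_f)^r\bigl(L_p^?(\alpha,\beta,j,n)+L_p^?(\beta,\beta,j,n)\bigr).
\end{align*}
We substitute these into \cite[Definition 3.2.4]{CL}. If $a_p(f)\ne0$, we obtain
\[
\Theta_{j,n}=\Theta\bigl(v_0^2+2a_p(f)^{-1}v_0v_1\bigr).
\]
If $a_p(f)=0$ and $n$ is odd, we obtain
\begin{equation}\label{eq:pm}
\Theta^+_{j,n}=\Theta(v_0^2),\qquad\Theta^-_{j,n}=\alpha_f^{-2}\Theta(v_1^2).
\end{equation}
For even $n$ the two signs are exchanged. Parts (i)--(iii) follow.
\end{proof}

\subsection{Elliptic curves twisted by Artin representations}
Here $j=0$ and $w=1$. The following lemma plays the role of Kobayashi's generators for the local points \cite{Kob}.

\begin{lemma}\label{lem:generate}
Suppose that $E$ is supersingular at $p$. Then the local functionals over $\Lambda_n$ form a free module. The submodule $\mathcal F$ of those killing $H^1_f$ is generated by the $\sP_v$ with $v\in\Dcris(T)$.
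\end{lemma}

\begin{proof}
Inertia at $p$ acts on $T^*/\varpi$ through characters of level two. So $\RG(\Qp,\TT)$ is a free module of rank four placed in degree one. This gives the first assertion.

Let $J$ be the cokernel of $1-\vp:\NN^{\psi=1}\to((\vp^r)^*\NN)^{\psi=0}$ on $\Delta$-invariants. It is an extension of two modules.
\begin{itemize}
\item The first is the $\Delta$-invariant part of $(\vp^*\NN)^{\psi=0}/(1-\vp)\NN^{\psi=1}$. By the series in the proof of Lemma \ref{lem:lower}(ii), the image of $1-\vp$ contains $\vp(\pi)^2(\vp^*\NN)^{\psi=0}$. So this module is finitely generated over $\cO$. It has a square presentation over $\Lambda$, and hence is $\cO$-free. Its rank is $2$ by (W4).
\item The second is the $\Delta$-invariant part of $\bigoplus_{a=1}^{p-1}(1+\pi)^a\vp((\vp^n)^*\NN/\NN)$. The group $\Delta$ permutes the summands freely. So this module is $\cO$-free of rank $2(p^n-1)$.
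\end{itemize}
Thus $J$ is generated over $\cO$ by $2p^n$ elements.

The map $\fM^{-1}\otimes\vp^{-r}$ sends $((\vp^r)^*\NN)^{\psi=0}$ onto $\Lambda_n\otimes D$. Hence $J$ surjects onto the cokernel of the injection
\[
\vp^{-r}\cL:H^1(\Qp,T_{\Lambda_n})/H^1_f\to\Lambda_n\otimes D .
\]
This cokernel has $\cO$-rank $2p^n$, so it is $\cO$-free. Since $\Hom_{\Lambda_n}(-,\Lambda_n)\cong\Hom_\cO(-,\cO)$, every element of $\mathcal F$ extends to $\Lambda_n\otimes D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(i) Conditions (H1), (H2) and (H4) are clear. The fields $F$ and $\QQ(E[p^\infty])$ have disjoint ramification. So the image of $G_{\QQ(\mu_{p^\infty})}$ is $\mathrm{SL}_2(\Zp)\times\Gal(F/\QQ)$. Then (H3) holds, with $\iota=(-1,1)$ and with $\tau$ given by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and a complex conjugation.

Suppose that the $\chi$-eigenspace has dimension $i$. By Kummer theory, $\cX^*_{K,0}$ surjects onto $(\cO[G]/\ker\chi)^i$. Its Fitting ideal therefore lies in $(\ker\chi)^i$, as in \cite[Proposition 3]{MT}.

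(ii) The hypotheses make $W_0^{I_\ell}$ divisible for all $\ell\mid N$. So the unramified and Bloch--Kato conditions agree at these primes, and
\[
\cX^*_{K_n,0}=(Y(C)\otimes\Lambda_n)/\mathcal F .
\]
Take a presentation of $Y(C)\otimes\Lambda_n$ with $a+2$ generators and $a$ relations. The module of local functionals is free, so its map to $Y(C)\otimes\Lambda_n$ lifts linearly to $\Lambda_n^{a+2}$. As $\mathcal F$ has rank two at every character, any minor with three columns from $\mathcal F$ vanishes. By Lemma \ref{lem:generate}, $\Fitt\cX^*_{K_n,0}$ is therefore generated by the $\delta(\sP_v,\sP_{v'})$. By \eqref{eq:theta},
\[
I_n=h\cdot\Fitt\cX^*_{K_n,0}.
\]
Proposition \ref{prop:dual} gives $\Fitt\cX^*_{K_n,0}\subset\Fitt\cX_{0,n}$. The same argument for $\rho^*$, followed by the involution $\sigma\mapsto\sigma^{-1}$, gives the reverse inclusion. If $I_n=\Fitt\cX_{0,n}\ne0$ for one $n$, then $h$ is a unit by Nakayama's lemma.

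(iii) As $p\ge5$, we have $a_p(E)=0$. For $\mu\in\{\alpha_g,\beta_g\}$, let $\phi_\mu=\mu\vp^{-1}$ on $\Dcris(V_f^*)$. Then $\phi_\mu^2=-p\mu^2$ and $\langle\phi_\mu e_f,v_0\rangle=0$. At the trivial character, we find
\[
\langle\vp^{-2}E_{\mathbf 1}e,v_0^2\rangle=\prod_\mu\bigl\langle\phi_\mu(\phi_\mu-1)(1-\phi_\mu/p)^{-1}e_f,v_0\bigr\rangle=\prod_\mu\frac{-(p-1)\mu^2}{1+\mu^2/p}.
\]
The product of the denominators is $P_p(1)$. So the augmentation of $\Theta_{p^2}(v_0^2)$ is a unit multiple of $L(f,g,1)/\Omega_0$. Hence $\Theta_{p^2}(v_0^2)$ is a unit, and so is $h$. This proves the equality of ideals for all $n$.

Let $\chi$ have order $p$ and conductor $p^2$. Since $\Theta_{p^2}(v_0^2)$ is a unit, we have $\bL_1(\chi)\ne0$. Moreover,
\[
\chi(\Theta_{p^3}(\xi))=\langle\vp^{-1}e,\xi\rangle\,\bL_1(\chi).
\]
As $\vp^{-1}e_f=-p\vp e_f$, the pairing lies in $p^2\cO$ for integral $\xi$, and it generates $p^2\cO$ for $\xi=v_1^2$. So $\chi(I_2)$ is generated by the non-zero element $\chi(\Theta_{p^3}(v_1^2))$. By \eqref{eq:pm} for even $n$, $\Theta^+_{0,2}$ is a unit multiple of $p^{-1}\Theta_{p^3}(v_1^2)$. It therefore does not lie in $I_2=\Fitt\cX_{0,2}$.
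\end{proof}

\end{document}
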